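\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\Hb}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp differentiability and infinite-dimensional attractors for two-dimensional stochastic second grade fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
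\maketitle

\begin{abstract}
We study second grade fluids with linear multiplicative noise in a bounded planar domain, in the phase space $\W$ of $H^3$ velocity fields. First, we prove that the cocycle is continuously Fr\'echet differentiable from the whole of $\W$ into $H^2$, which answers a question of Shang. The exponent $2$ is optimal, and as a map from $\W$ to itself the cocycle is nowhere differentiable. Second, we obtain random attractors and their upper semi-continuity under a sharp one-sided condition on the force, with no restriction on its Lipschitz constant. Finally, we show that these attractors can have infinite topological dimension. Without noise, this already happens for a constant force in $H^1$, for all values of the material parameters.
\end{abstract}

\section{Introduction}

Fluids of second grade are viscoelastic fluids whose equations, unlike the Navier--Stokes equations, do not regularize the initial data. We consider the stochastic model
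\begin{equation}\label{eq}
\left\{\begin{aligned}
&d(u-\alpha\Delta u)+\big(-\nu\Delta u+\curl(u-\alpha\Delta u)\times u+\nabla\mathfrak P\big)dt\\
&\qquad=F(u)\,dt+\epsilon(u-\alpha\Delta u)\circ dW,\\
&\dv u=0,\qquad u|_{\partial\Oc}=0,\qquad u(0)=f.
\end{aligned}\right.
\end{equation}
Here $\Oc\subset\R^2$ is a bounded simply connected domain of class $C^{3,1}$, $\alpha,\nu>0$, $\epsilon\in\R$, and $W$ is a two-sided real Brownian motion. Let $\V$ be the space of divergence free $H^1_0$ fields. The phase space is $\W=\V\cap\Hb^3$. For well-posedness see \cite{CG} in the deterministic case and \cite{RS} in the stochastic case.

The closest earlier work is that of Shang \cite{Sh}, who showed that \eqref{eq} generates a continuous cocycle when $F:\V\to\V$ is globally Lipschitz. For $F$ of class $C^1$, he proved that the cocycle is differentiable from $\W$ into $\V$ at points of $\W\cap\Hb^4$, and left the other points as an open problem. He also constructed a random attractor when the Lipschitz constant of $F$ is small, extending the deterministic theorem of Moise, Rosa and Wang \cite{MRW}. On the torus, Paicu, Raugel and Rekalo \cite{PRR,PR} proved additional regularity of the deterministic attractor, and finite-dimensional behavior when $\alpha$ is small relative to the other data. To our knowledge, it was not known whether the attractor is finite-dimensional in general. For the related damped Euler equations, which we do not treat, Ilyin and Zelik \cite{IZ} suggested that it may not be.

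This paper has three purposes. We solve the differentiability problem, with the optimal target space $\Hb^2$ in place of $\V$. We replace the smallness assumption for the attractor by a sharp dissipativity condition. Finally, we show that the attractor need not be finite-dimensional.

All proofs use the transport equation for $\curl(u-\alpha\Delta u)$, as in \cite{PRR,PR}. Differentiability follows by writing the difference of two solutions in $H^{-1}$. For its optimality we adapt the idea of Inci \cite{In} and Inci and Li \cite{IL}, who treated the Euler equations by displacing a concentrated bump of vorticity. They use analyticity of the Lagrangian flow, which is not available for our forces. We use instead a splitting into a definite and a compact part, modelled on \cite{EMP}.

The heuristic behind the infinite-dimensional attractor is as follows. Place a layer of vorticity of width $h$ and height $h^{-\lambda}$ beside the stable manifold of a saddle point of a steady flow. A small displacement of the layer is stretched by the saddle. It acts back on the velocity after a time $\log(1/h)$, amplified by $h^{-\lambda}$. As in equations with a long delay \cite{LWY}, this creates an eigenvalue near $\lambda$. The layer is small in $L^2$ if $\lambda<1/2$, so infinitely many layers can be superposed. Since the cocycle is not differentiable on $\W$, we pass from eigenvalues to the attractor by a degree argument.

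Section 2 collects preliminaries, and Section 3 states the hypotheses and results. Sections 4--7 prove the four theorems in order. Constants $C$ may change from line to line.

\section{Preliminaries}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ product and norm, $\Hb^s=H^s(\Oc)^2$, and $\|\cdot\|_{-k}$ for the norm of $H^{-k}=(H^k_0)^*$. As in \cite{Sh},
\[
\|v\|=|\nabla v|,\qquad |v|_\V^2=|v|^2+\alpha\|v\|^2,\qquad |v|_\W=|\curl(v-\alpha\Delta v)|,
\]
and $\mathcal P$ is the best constant in $|v|\le\mathcal P\|v\|$ on $\V$. A field $v\in\V$ with $|v|_\W<\infty$ belongs to $\Hb^3$, and $|\cdot|_\W$ is equivalent to the $\Hb^3$ norm on $\W$ \cite{CG}.

Let $\G:H^{-2}\to H^2_0$ be the inverse of $\Delta-\alpha\Delta^2$, and let $\K=\nabla^\perp\G$, where $\nabla^\perp=(-\partial_y,\partial_x)$. Then $\K^{-1}v=\curl(v-\alpha\Delta v)$, and $\K$ is an isomorphism $H^{-2}\to\V$ and an isometry of $L^2$ onto $\W$. By interpolation it maps $H^{-1}$ into $\Hb^2$ and $H^{-4/3}$ into $\Hb^{5/3}$. Also
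\begin{equation}\label{coer}
-\langle p,\G p\rangle=|\K p|_\V^2\ge c\|p\|_{-2}^2 .
\end{equation}

Put $\E=\V\cap W^{2,4}(\Oc)^2$. Then $\W\subset\E$ compactly and $\E\subset C^1(\overline\Oc)^2$. For a compact interval $I$ and $u\in C(I;\E)$, let $X^u_{r,t}$ be the area preserving flow of $u$ from time $r$ to time $t$. Set $U^u(t,r)p=p\circ X^u_{t,r}$.

\begin{lem}\label{transport}
The operators $U^u(t,r)$ are unitary on $L^2$. They are bounded on $H^{-1}$ and $H^{-2}$ in terms of $|I|$ and $\|u\|_{C(I;\E)}$. On each of these three spaces they are strongly continuous in $(u,t,r)$. If $p\in C(I;L^2)$ solves $\partial_tp+u\cdot\nabla p=G\in C(I;H^{-1})$, then
\[
p(t)=U^u(t,t_0)p(t_0)+\int_{t_0}^tU^u(t,r)G(r)\,dr .
\]
\end{lem}

\begin{proof}
Differentiating the flow equation twice bounds $X^u_{r,t}$ in $C^1\cap W^{2,4}$. Since $H^1\subset L^4$, composition with it is bounded on $H^1_0$ and $H^2_0$, and we dualize. Strong continuity is clear on $C_c^\infty$ and extends by density. For the formula, test the equation with $\phi\circ X^u_{r,t}$, where $\phi\in C_c^\infty$.
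\end{proof}

Let $\Omega=\{\omega\in C(\R):\omega(0)=0\}$ carry the Wiener measure and the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and let $W(t,\omega)=\omega(t)$. The set
\[
\Omega_0=\{\omega:\omega(t)=o(|t|)\text{ as }|t|\to\infty\}
\]
is invariant and has full measure. Cocycles, tempered sets, asymptotic compactness and random attractors (which attract tempered sets in the pullback sense) have their usual meaning \cite[Section 2]{Sh}. We use the following criterion \cite{BLL}: an asymptotically compact continuous cocycle with a closed tempered random absorbing set has a unique random attractor, namely the pullback omega-limit set of that set.

\section{Hypotheses and main results}

We use the following conditions.

\medskip
\noindent\textbf{(H1)} $F:\V\to\Hb^1$ is Lipschitz on bounded sets, and $(F(u),u)\le C(1+|u|_\V^2)$.

\noindent\textbf{(H2)} $F:\V\to\Hb^1$ is of class $C^1$.

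\noindent\textbf{(H3)} For some $m\ge1$ and $\nu_0<\nu$,
\[
\|F(u)\|_{\Hb^1}\le C(1+|u|_\V)^m,\qquad (F(u),u)\le\nu_0\|u\|^2+C.
\]

Conditions (F1) and (F2) of \cite{Sh} imply (H1) and (H2). His condition (F3), that $F:\V\to\V$ has Lipschitz constant $C_F<\nu/\mathcal P^2$, implies (H3). Indeed, it gives $|F(u)-F(0)|\le\mathcal PC_F\|u\|$. In contrast to (F3), condition (H3) admits, for example, every bounded force.

Set
\[
\gamma=\nu/\alpha,\qquad Q(t)=e^{\epsilon\omega(t)},\qquad a(t)=e^{-\gamma t}Q(t),\qquad g(u)=\curl(\gamma u+F(u)).
\]
Since $-\nu\Delta u=\gamma(u-\alpha\Delta u)-\gamma u$, taking the curl and using It\^o's formula transforms \eqref{eq} into
\begin{equation}\label{q}
\partial_tq+u\cdot\nabla q=a^{-1}g(u),\qquad u=a\K q .
\end{equation}
A \emph{solution} along $\omega$ on an interval $I$ is a function $u\in C(I;\W)$ satisfying \eqref{q}. Under (F1) this is the version constructed in \cite{Sh}.

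\begin{thm}\label{T1}
Assume {\rm(H1)}. For all $f\in\W$ and $\omega\in\Omega$ there is a unique solution $u(t,f,\omega)$, $t\ge0$, with initial value $f$. These solutions form a continuous cocycle on $\W$.
\end{thm}

\begin{thm}\label{T2}
Assume {\rm(H1)} and {\rm(H2)}. Fix $t>0$ and $\omega\in\Omega$, and let $\varphi(f)=u(t,f,\omega)$.
\begin{itemize}
\item[(i)] $\varphi:\W\to\Hb^2$ is continuously Fr\'echet differentiable on all of $\W$.
\item[(ii)] Let $2\le s\le3$. The modulus of continuity of $\varphi:\W\to\Hb^s$ is $O(\delta^{3-s})$ on every ball, and is $o(\delta^{3-s})$ on no ball.
\item[(iii)] The points at which $\varphi:\W\to\Hb^s$ is Fr\'echet differentiable for some $s\in(2,3]$ form a meagre set.
\item[(iv)] $\varphi:\W\to\W$ is Fr\'echet differentiable at no point.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Assume {\rm(H1)} and {\rm(H3)}. For every $\epsilon\in\R$ the cocycle is asymptotically compact and has a unique random attractor $\A^\epsilon$. For $\omega\in\Omega_0$, the Hausdorff semi-distance in $\W$ from $\A^{\epsilon'}(\omega)$ to $\A^\epsilon(\omega)$ tends to $0$ as $\epsilon'\to\epsilon$. The attractor may fail to exist if $\nu_0=\nu$ is allowed in {\rm(H3)}.
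\end{thm}

\begin{thm}\label{T4}
Let $\Oc$, $\alpha$ and $\nu$ be arbitrary, and let $2\le\bar p<\infty$.
\begin{itemize}
\item[(i)] There is a constant force $F\in\Hb^1$, with $\curl F\in L^{\bar p}$, for which the global attractor $\A^0$ has infinite topological dimension.
\item[(ii)] There is a quadratic polynomial $F$ satisfying {\rm(H1)--(H3)} for which $\A^\epsilon(\omega)$ has infinite topological dimension for all $\epsilon\in\R$ and $\omega\in\Omega_0$.
\end{itemize}
In particular, these attractors embed in no $\R^n$. Their Hausdorff and fractal dimensions are infinite, both in $\W$ and in $\V$.
\end{thm}

\begin{remark}\rm
Theorem \ref{T2}(iv) shows that the differentiability into $\W$ at points of $\W\cap\Hb^5$, announced in \cite[Remark 1]{Sh}, does not hold when increments are measured in $\W$.
\end{remark}

\begin{remark}\rm
The forces in Theorem \ref{T4} need not vanish on $\partial\Oc$, and the one in (ii) is not globally Lipschitz. We do not decide whether the dimension can be infinite for a $C^\infty$ constant force, or for a constant force when $\epsilon\ne0$.
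\end{remark}

\section{Proof of Theorem \ref{T1}}

By Lemma \ref{transport}, equation \eqref{q} reads
\begin{equation}\label{mild}
q(t)=U^u(t,0)\K^{-1}f+\int_0^tU^u(t,r)a(r)^{-1}g(u(r))\,dr,\qquad u=a\K q .
\end{equation}
For $u$ in a ball of $C([0,T];\E)$, the first formula defines a function $q$ that is bounded in $C([0,T];L^2)$, with $\partial_tq$ bounded in $H^{-1}$. So $u\mapsto a\K q$ is continuous and compact on $C([0,T];\E)$. For small $T$ it preserves a ball of radius $C(1+|f|_\W)$. Schauder's theorem gives a local solution.

Let $v=u/Q$. Pairing \eqref{q} with $\G q$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}|v|_\V^2+\nu\|v\|^2=Q^{-2}(F(u),u).
\end{equation}
By (H1), $|u|_\V$ is bounded on bounded intervals. By \eqref{mild}, so is $|u|_\W$. Hence the solution is global.

If $u'=a\K q'$ is another solution, then $p=q'-q$ satisfies
\begin{equation}\label{diff}
\partial_tp+u'\cdot\nabla p=-a\dv(q\,\K p)+a^{-1}\big(g(u')-g(u)\big).
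\end{equation}
Since $\|\K p\|_\infty\le C\|p\|_{-1}$, the right side is bounded in $H^{-1}$ by $C\|p\|_{-1}$. Lemma \ref{transport} and Gronwall's inequality yield, for data in a bounded subset of $\W$,
\begin{equation}\label{lip}
\|u'(t)-u(t)\|_{\Hb^2}\le C\|u'(0)-u(0)\|_{\Hb^2},\qquad 0\le t\le T.
\end{equation}
This proves uniqueness. The next lemma will be used throughout the paper.

\begin{lem}\label{weak}
Let $f_n\rightharpoonup f$ in $\W$, and let $\epsilon_n\omega_n\to\epsilon\omega$ uniformly on $[0,T]$. Then the corresponding solutions satisfy $u_n\to u$ in $C([0,T];\E)$, $q_n(t)\rightharpoonup q(t)$ in $L^2$ for each $t$, and
\begin{equation}\label{split}
\sup_{t\le T}\big|q_n(t)-q(t)-U^{u_n}(t,0)\K^{-1}(f_n-f)\big|\to0 .
\end{equation}
\end{lem}

\begin{proof}
The bounds above make $(u_n)$ precompact in $C([0,T];\E)$. Along a convergent subsequence, the integral in \eqref{mild} and the term $U^{u_n}(t,0)\K^{-1}f$ converge in $L^2$, uniformly in $t$. The remaining term $U^{u_n}(t,0)\K^{-1}(f_n-f)$ tends weakly to $0$, because the adjoints converge strongly. So the limit solves \eqref{mild} and equals $u$. All the claims follow.
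\end{proof}

By \eqref{split}, $u(t,f,\omega)$ is jointly continuous. It depends only on $\omega|_{[0,t]}$, so it is adapted. Replacing $\omega$ by $\theta_r\omega$ only shifts $a$ in time and multiplies it by a constant. Hence the cocycle property follows from uniqueness. \qed

\section{Proof of Theorem \ref{T2}}

For solutions $u,u'$ with data $f,f'$, the right side of \eqref{diff} equals $M(r)p$ at time $r$, where
\[
M(r)p=-a(r)\dv\big(q(r)\K p\big)+\int_0^1Dg\big(u(r)+\lambda(u'(r)-u(r))\big)\K p\,d\lambda .
\]
This operator is bounded on $H^{-1}$. It is compact on $H^{-2}$, because
\[
\|\dv(qw)\|_{-2}\le C|q|\,\|w\|_{L^4}
\]
and the embeddings $\V\subset(L^4)^2$ and $L^2\subset H^{-2}$ are compact. On both spaces, define $\Lambda=\Lambda_{f',f}$ by
\begin{equation}\label{volt}
\Lambda(t)=U^{u'}(t,0)+\int_0^tU^{u'}(t,r)M(r)\Lambda(r)\,dr .
\end{equation}
Then
\begin{equation}\label{secant}
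u'(t)-u(t)=a(t)\K\Lambda_{f',f}(t)\K^{-1}(f'-f).
\end{equation}

The $k$th term of the iteration series for \eqref{volt} is bounded by $C^{k+1}t^k/k!$. So bounded strong convergence of the operators $U$ and $M$ implies bounded strong convergence of $\Lambda$. Lemma \ref{weak} now gives two facts.
\begin{itemize}
\item[(a)] If $(f_n',f_n)\to(f',f)$ in $\W^2$, then $\Lambda_{f_n',f_n}(t)\to\Lambda_{f',f}(t)$ strongly on $H^{-1}$.
\item[(b)] If $(f_n',f_n)\rightharpoonup(f',f)$ in $\W^2$, the same holds on $H^{-2}$.
\end{itemize}
For (b), note that $q_nw\rightharpoonup qw$ in $L^{4/3}$ when $w\in\V$, and that $L^{4/3}\subset H^{-1}$ compactly.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Since $L^2\subset H^{-1}$ compactly, the convergence in (a) holds in the norm of $L(L^2,H^{-1})$. So the operator in \eqref{secant} is a continuous function of $(f',f)$ with values in $L(\W,\Hb^2)$. Hence $\varphi$ is $C^1$, with $D\varphi(f)=a(t)\K\Lambda_{f,f}(t)\K^{-1}$.
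\end{proof}

For the other parts, we show that some fluid particle is sensitive to the initial value. Write $X^f_r$ for the flow from time $0$ to time $r$ of the solution with datum $f$.

\begin{lem}\label{move}
For every $f\in\W$ there are $h\in\W$, $x_0\in\Oc$ and $\xi\ne0$ such that
\[
\delta_n^{-1}\big(X_t^{f_n+\delta_nh}(x_0)-X_t^{f_n}(x_0)\big)\to\xi
\]
whenever $f_n\rightharpoonup f$ in $\W$ and $\delta_n\downarrow0$.
\end{lem}

\begin{proof}
Let $p\in L^2$, $h=\K p$ and $\Lambda=\Lambda_{f,f}$. By \eqref{secant} and (b), the difference quotients of the velocities at time $r$ converge in $\V$ to $w(r)=a(r)\K\Lambda(r)p$. By \eqref{lip} they are bounded in $\Hb^2$, so they also converge uniformly in space. By Gronwall's inequality, the quotient in the lemma tends to $\xi(t)$, where
\[
\xi'=\nabla u(r,X^f_r(x_0))\,\xi+w(r,X_r^f(x_0)),\qquad\xi(0)=0.
\]
Since the flow preserves area, variation of constants gives
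\[
\xi(t)=DX^f_t(x_0)\,\nabla^\perp\Theta_p(x_0),\qquad
\Theta_p=\int_0^ta(r)\,\big(\G\Lambda(r)p\big)\circ X_r^f\,dr .
\]
The function $\Theta_p$ is $C^1$ and vanishes on $\partial\Oc$. It therefore suffices to find $p$ with $\Theta_p\ne0$.

Take $p_k\in L^2$ orthonormal in $H^{-2}$. By \eqref{volt}, compactness of $M$ and dominated convergence, $\|\Lambda(r)p_k-U^u(r,0)p_k\|_{-2}\to0$ boundedly in $r$. By \eqref{coer},
\begin{align*}
-(p_k,\Theta_{p_k})&=-\int_0^ta(r)\big(U^u(r,0)p_k,\G\Lambda(r)p_k\big)dr\\
&=\int_0^ta(r)\,|\K U^u(r,0)p_k|_\V^2\,dr+o(1).
\end{align*}
The last integral is bounded away from $0$, since $U^u(r,0)^{-1}$ is bounded on $H^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)--(iv)]
Fix $f$, and take $h,x_0,\xi$ from Lemma \ref{move}. Let $\pi$ be smooth and supported in the unit disc, with $|\pi|=1$. Put
\[
\pi_r(x)=r^{-1}\pi\big((x-x_0)/r\big),\qquad k_r=\K\pi_r.
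\]
Then $|k_r|_\W=1$ and $k_r\rightharpoonup0$ as $r\to0$. Write $q[f]$ and $U[f]$ for $q(t)$ and $U^u(t,0)$ when the datum is $f$. For $f'$ in a bounded set, $U[f']\pi_r$ is supported within distance $Cr$ of $X^{f'}_t(x_0)$, and its $H^1$ norm is at most $C/r$.

(ii) The upper bound follows from \eqref{lip} by interpolation. For the lower bound, consider the ball of center $f$ and radius $2\eta$. Let
\[
r=c\delta,\qquad f_\delta=f+\eta k_r,\qquad f'_\delta=f_\delta+\delta h.
\]
By \eqref{split}, as $\delta\to0$,
\[
q[f'_\delta]-q[f_\delta]=\eta\big(U[f'_\delta]\pi_r-U[f_\delta]\pi_r\big)+o(1)\quad\text{in }L^2 .
\]
If $c$ is small, Lemma \ref{move} shows that the two bumps have disjoint supports for small $\delta$. So the product of the left side with $\phi=U[f'_\delta]\pi_r$ tends to $\eta$.

The functional $w\mapsto\langle\curl(w-\alpha\Delta w),\phi\rangle$ has norm at most $C$ on $\Hb^3$ and $C/r$ on $\Hb^2$. Hence its norm on $\Hb^s$ is at most $Cr^{s-3}$. Thus $\|\varphi(f'_\delta)-\varphi(f_\delta)\|_{\Hb^s}\ge c'\delta^{3-s}$, while $|f'_\delta-f_\delta|_\W=\delta|h|_\W$.

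(iii) For integers $j,n\ge1$, consider the set of $f$ such that
\[
\|\varphi(f+k)-\varphi(f)\|_{\Hb^{2+1/j}}\le n|k|_\W\quad\text{whenever }|k|_\W\le1/n .
\]
It is closed, and by (ii) it has empty interior. These sets cover all the points in question.

(iv) Fix a small $\delta$, so that $X_t^{f+\delta h}(x_0)\ne X_t^f(x_0)$, and let $r\to0$. By \eqref{split},
\begin{multline*}
q[f+\delta h+\delta k_r]-q[f+\delta h]-q[f+\delta k_r]+q[f]\\
=\delta\big(U[f+\delta h+\delta k_r]\pi_r-U[f+\delta k_r]\pi_r\big)+o(1).
\end{multline*}
By Lemma \ref{weak}, the two bumps concentrate at different points. So the $L^2$ norm of this expression tends to $\sqrt2\,\delta$. Differentiability at $f$ would make it $o(\delta)$ uniformly in $r$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Fix $\epsilon_0>0$ and $\omega\in\Omega_0$, and let $|\epsilon|\le\epsilon_0$.

\begin{lem}\label{absorb}
There are a tempered random variable $R$ and $c>0$ with the following property. For every $\eta>0$, all solutions on $[t_0,0]$ satisfy
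\begin{equation}\label{abs}
|u(t)|_\W\le R(\theta_t\omega)-1+C_\eta(\omega)\,e^{\eta|t_0|-c(t-t_0)}\big(1+|u(t_0)|_\W\big)^m .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda=(\nu-\nu_0)/(\mathcal P^2+\alpha)$. By \eqref{energy} and (H3), $\frac d{dt}|v|_\V^2+2\lambda|v|_\V^2\le CQ^{-2}$. Hence
\[
|u(t)|_\V\le e^{-\lambda(t-t_0)}\frac{Q(t)}{Q(t_0)}|u(t_0)|_\V+CR_0(\theta_t\omega),
\]
where $R_0(\omega)^2=\int_{-\infty}^0e^{2\lambda r+2\epsilon_0|\omega(r)|}dr$. By \eqref{mild} and (H3),
\[
|u(t)|_\W\le\frac{a(t)}{a(t_0)}|u(t_0)|_\W+C\int_{t_0}^t\frac{a(t)}{a(r)}\big(1+|u(r)|_\V\big)^mdr .
\]
Insert the first bound into the second, and use $|\omega(r)|\le\eta'|r|+C_{\eta'}$ with $\eta'$ small. This gives \eqref{abs} with $c=\frac12\min(\gamma,\lambda)$ and
\[
R(\omega)=1+C\int_{-\infty}^0e^{\gamma r+\epsilon_0|\omega(r)|}\big(1+R_0(\theta_r\omega)\big)^mdr .
\]
The same bound on $\omega$ gives $\log R(\theta_t\omega)=o(|t|)$.
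\end{proof}

So the ball of radius $R$ absorbs all tempered sets. Let $\A^\epsilon(\omega)$ be the set of values $u(0)$ of solutions on $(-\infty,0]$ with $\log^+|u(t)|_\W=o(|t|)$. Letting $t_0\to-\infty$ in \eqref{abs} shows that these solutions satisfy $|u(t)|_\W\le R(\theta_t\omega)$.

\begin{lem}\label{compact}
Let $\epsilon_n\to\epsilon$ and $t_n\to-\infty$. Let $u_n$ be solutions on $[t_n,0]$ with intensity $\epsilon_n$, such that $\log^+|u_n(t_n)|_\W=o(|t_n|)$. Then a subsequence of $u_n(0)$ converges in $\W$ to a point of $\A^\epsilon(\omega)$.
\end{lem}

\begin{proof}
Take $\epsilon_0\ge\sup|\epsilon_n|$. By \eqref{abs}, $\limsup_n|u_n(t)|_\W\le R(\theta_t\omega)$ for every $t\le0$. Pass to a subsequence such that $u_n(-j)$ converges weakly for every $j\in\mathbb N$. By Lemma \ref{weak}, $u_n(t)\rightharpoonup u(t)$ for all $t\le0$, where $u$ is a solution with intensity $\epsilon$. Thus $u(0)\in\A^\epsilon(\omega)$. Applying \eqref{split} on $[-j,0]$ gives
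\[
\limsup_n|u_n(0)-u(0)|_\W\le2R(\theta_{-j}\omega)/a(-j),
\]
and the right side tends to $0$ as $j\to\infty$.
\end{proof}

Taking $\epsilon_n=\epsilon$ gives asymptotic compactness. It also identifies $\A^\epsilon(\omega)$ with the omega-limit set of the absorbing ball. So $\A^\epsilon$ is the random attractor. Applying the lemma to the solutions that define points of $\A^{\epsilon_n}(\omega)$ gives upper semi-continuity.

For sharpness, let $\Oc$ be the unit disc and $j$ the first positive zero of the Bessel function $J_1$. The first Stokes eigenfunction is $u_1=\nabla^\perp J_0(j|x|)$, and $j^2=\mathcal P^{-2}$. The force $F(u)=\nu j^2u$ satisfies (H3) with $\nu_0=\nu$, and $nQ(t)u_1$ is a solution for every $n\in\mathbb N$. Almost surely $Q(t)=1$ at arbitrarily large negative times. So an attractor would contain every $nu_1$, which contradicts compactness. \qed

\section{Proof of Theorem \ref{T4}}

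We first construct a steady flow whose linearization has infinitely many unstable eigenvalues. We then show that each of them contributes to the dimension of the attractor. The two parts of the theorem are proved together, and are called cases (i) and (ii).

Fix $\beta>0$ with $2\beta<\min(1/3,1/\bar p)$, and put $\mu=2\gamma/\beta$. For nonzero $\psi\in H^4\cap H^2_0$, set
\[
u_\psi=\nabla^\perp\psi,\qquad q_\psi=\K^{-1}u_\psi,\qquad B_\psi=\dv(q_\psi u_\psi).
\]
If $B_\psi\in L^2$, let $b=\nabla^\perp\Delta_D^{-1}B_\psi\in\Hb^1$, where $\Delta_D$ is the Dirichlet Laplacian. Let $e=u_\psi/|u_\psi|^2$. Then $\curl b=B_\psi$ and $(u_\psi,b)=-(\psi,B_\psi)=0$.

In case (i), define
\[
F=\mu^2b-\mu\nu\Delta u_\psi,\qquad N=0,\qquad S_\psi=(\gamma/\mu)\curl .
\]
In case (ii), let $F_2(v)=(v,e)^2b-(v,e)(v,b)e$, and define
\[
F(v)=-\gamma v+\mu\gamma(u_\psi-\alpha\Delta u_\psi)+F_2(v),\qquad N=\curl F_2,\qquad S_\psi=DN(u_\psi).
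\]
Since $(F_2(v),v)=0$, both forces satisfy (H1)--(H3). In both cases $S_\psi\in L(\V,L^2)$ depends continuously on $(u_\psi,B_\psi)\in\W\times L^2$, and
\begin{equation}\label{gexp}
g(\rho u_\psi+v)=\mu\gamma q_\psi+\rho^2B_\psi+\rho S_\psi v+N(v).
\end{equation}
Here $\rho=\mu$ in case (i), and $\rho\in\R$ is arbitrary in case (ii). Put
\[
\M_\psi w=-\dv(q_\psi w)+S_\psi w .
\]

For $0<s\le1/3$, let $Y_s$ be the completion of $L^2$ in the norm
\[
\|p\|_{Y_s}=\sup\big\{|(p,\phi)|:\ \|\phi\|_{C^{s}(\overline\Oc)}\le1,\ \phi|_{\partial\Oc}=0\big\}.
\]
Each such $\phi$ is a uniform limit of $C_c^\infty$ functions that are bounded in $C^s$. So $Y_s$ is a space of distributions. It contains the Dirac masses, and $Y_s\subset Y_{s'}\subset H^{-4/3}$ for $s<s'\le1/3$. Put $Z=\V\cap C^{1/2}(\overline\Oc)^2$. Since $\Hb^{5/3}\subset(C^{2/3})^2$, the map $\K:Y_s\to Z$ is compact. Spaces are complexified when necessary.

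\begin{lem}\label{growth}
Let $u\in\W$ be independent of time, with flow $X_t$ and transport group $U(t)$. Suppose that at each zero of $u$ the eigenvalues of $\nabla u$ have real part at most $1$. Let $0<s<s'\le1/3$. Then $\|U(t)\|_{L(Y_s)}\le Ce^{s't}$ for $t\ge0$.

Moreover, for every $\varepsilon>0$ there is $d>0$ with the following property. For any interval $I$, if $v\in C(I;\E)$ and $\sup_I\|v-u\|_{C^1}\le d$, then
\[
\|U^v(t,r)-U(t-r)\|_{L(Y_s,Y_{s'})}\le\varepsilon e^{s'(t-r)},\qquad r\le t .
\]
\end{lem}

\begin{proof}
We first recall why stretching is governed by the zeros of $u$ (compare \cite{SL}). By Schreiber's theorem \cite{Sc}, $\lim t^{-1}\log\|DX_t\|_\infty$ is the supremum of the top Lyapunov exponents of the ergodic invariant measures. For a Dirac mass at a zero, this exponent is at most $1$. Any other ergodic measure gives no mass to the zeros. For such a measure, the identity $DX_tu=u\circ X_t$ and recurrence give a zero exponent, and area preservation forces the other exponent to vanish too. So the limit is at most $1$.

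Choose $\eta>0$ with $s(1+\eta)<s'$, and $t_1$ with $\|DX_{t_1}\|_\infty<e^{(1+\eta)t_1}$. For small $d$, the same inequality holds for $X^v_{r,r+t_1}$. So $X^v_{r,t}$ and $X_{t-r}$ both have Lipschitz constant at most $\mathcal L=Ce^{(1+\eta)(t-r)}$. The first claim follows by duality.

Let $\|\phi\|_{C^{s'}}\le1$ and $D=\|X^v_{r,t}-X_{t-r}\|_\infty$. The function $\phi\circ X^v_{r,t}-\phi\circ X_{t-r}$ is bounded by $D^{s'}$ and has $C^{s'}$ seminorm at most $2\mathcal L^{s'}$. Its $C^s$ norm is therefore at most $CD^{s'-s}\mathcal L^s$. For large $t-r$, use $D\le\operatorname{diam}\Oc$. For bounded $t-r$, use $D\le Cd$.
\end{proof}

We now choose the basic flow. Assume $0\in\Oc$, and write points as $(x,y)$. Take an odd $k\in C_c^\infty(\R)$ such that:
\begin{itemize}
\item $k(x)=x$ on some interval $[-r_0,r_0]$, and $|k'|\le1$;
\item $kk''\le0$ wherever $k'=0$;
\item $\supp k\subset[-r_1,r_1]$, where $[-r_1,r_1]^2\subset\Oc$.
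\end{itemize}
A single hump on $\R_+$ will do. Let $\psi_0=-k(x)k(y)$. On $[-r_0,r_0]^2$ we have $u_{\psi_0}=(x,-y)$ and $q_{\psi_0}=0$. The square of the eigenvalues of $\nabla u_{\psi_0}$ is
\[
k'(x)^2k'(y)^2-k(x)k''(x)k(y)k''(y).
\]
At a zero of $u_{\psi_0}$, either $k(x)k(y)=0$ or $k'(x)=k'(y)=0$. So $u_{\psi_0}$ satisfies the hypothesis of Lemma \ref{growth}.

Call $\psi$ \emph{admissible} if $\psi-\psi_0\in C_c^\infty((0,r_0)^2)$. All admissible flows share the orbit $\Gamma(\tau)$ on the positive $x$-axis with $\Gamma(\tau)=(e^\tau,0)$ for $\tau\le\log r_0$. On the strip $\Sigma=\{0<\re z<1/3\}$, define the holomorphic $Y_{1/3}$-valued function
\[
\ell_z=\int_\R e^{-z\tau}\big(\delta_{\Gamma(\tau)}-\delta_0\big)d\tau .
\]
For admissible $\psi$, with transport group $U_\psi$, define on $Z$
\begin{equation}\label{Tz}
\T_\psi(z)=\K\int_0^\infty e^{-zt}U_\psi(t)\M_\psi\,dt,\qquad\re z>0 .
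\end{equation}
Since $\M_\psi\in L(Z,L^2)$, this is a holomorphic family of compact operators with range in $\W$. Its norm is $O(1/\re z)$. By the analytic Fredholm theorem, $(I-\T_\psi)^{-1}$ is meromorphic.

For real $\chi\in C_c^\infty(0,r_0)$, put
\[
\Xi(w)=\int\chi(y)\,w_1(0,y)\,dy,\qquad m_\psi(z)=\Xi\big((I-\T_\psi(z))^{-1}\K\ell_z\big).
\]

\begin{lem}\label{nondeg}
There are $z_0\in(\beta,2\beta)$ and $\chi$ such that $I-\T_{\psi_0}(z_0)$ is invertible and $m_{\psi_0}(z_0)\ne0$.
\end{lem}

\begin{proof}
Choose $z=z_0\in(\beta,2\beta)$ at which the inverse exists, and let $w=(I-\T_{\psi_0}(z))^{-1}\K\ell_z$. Then $w-\K\ell_z\in\W$, so this difference is $C^1$.

Let $E_0=(16\pi)^{-1}(x^2+y^2)\log(x^2+y^2)$ be the fundamental solution of $\Delta^2$. We have
\[
\Delta^2(\alpha\G\ell_z+E_0*\ell_z)=\Delta\G\ell_z\in L^2,
\]
so $\alpha\G\ell_z+E_0*\ell_z\in H^4_{\rm loc}\subset C^2$. Up to a $C^1$ function, $w_1(0,y)$ therefore equals
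\[
\alpha^{-1}(\partial_yE_0*\ell_z)(0,y)=\frac y{8\pi\alpha}\int_\R e^{-z\tau}\log\Big(1+\frac{|\Gamma(\tau)|^2}{y^2}\Big)d\tau .
\]
This expression tends to $0$ as $y\downarrow0$, while the integral tends to $+\infty$. So $w_1(0,\cdot)$ is not Lipschitz on $(0,r_0)$, and in particular is not identically zero there. Choose $\chi$ with $\Xi(w)\ne0$.
\end{proof}

Fix this $\chi$, and a nonzero $\Psi\in C_c^\infty(1,2)$ with $\Psi\ge0$. The function
\[
c(z)=\alpha\int\Psi^{(5)}(x)x^z\,dx=-\alpha z(z-1)\cdots(z-4)\int\Psi(x)x^{z-5}dx
\]
is real and nonzero on $(0,1)$. The next lemma describes the effect of one thin layer.

\begin{lem}\label{layer}
Let $\psi$ be admissible, $A\in\R$ and $\lambda\in(0,2\beta)$. Put
\[
\psi^h=\psi+Ah^{4-\lambda}\Psi(x/h)\chi(y),\qquad\tilde q=q_{\psi^h}-q_\psi.
\]
As $h\downarrow0$, the following hold.
\begin{itemize}
\item[(a)] $\tilde q\to0$ and $B_{\psi^h}\to B_\psi$ in $L^{\bar p}$.
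\item[(b)] $\|w\cdot\nabla\tilde q\|_{Y_s}\le C|A|h^{s-\lambda}\|w\|_Z$ for $0<s\le1/3$, with $C$ independent of $\psi$, $A$, $\lambda$.
\item[(c)] In $L(Z)$, locally uniformly for $z\in\Sigma$,
\[
\T_{\psi^h}(z)=\T_\psi(z)+o(1)+Ah^{z-\lambda}\big(c(z)\,\Xi(\cdot)\,\K\ell_z+o(1)\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
For small $h$, the new layer is disjoint from $\supp(\psi-\psi_0)$. It has area $O(h)$, and on it
\begin{gather*}
\tilde q,\ \partial_y\tilde q=Ah^{-\lambda}O(1),\qquad u_{\psi^h}=(x,-y)+O(h^2),\\
\partial_x\tilde q=Ah^{-\lambda}\big(-\alpha h^{-1}\Psi^{(5)}(x/h)\chi(y)+O(h)\big).
\end{gather*}
Hence $B_{\psi^h}-B_\psi=O(h^{-\lambda})$ on the layer, and it vanishes elsewhere. As $\lambda<1/\bar p$, this proves (a).

Since $\int\Psi^{(5)}=0$, for bounded continuous $\Phi$ we have
\begin{multline}\label{pair}
-\int(w\cdot\nabla\tilde q)\,\Phi=Ah^{-\lambda}\Big[O\big(h\|w\|_\infty\|\Phi\|_\infty\big)\\
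+\alpha\iint\Psi^{(5)}(x')\chi(y)\big((w_1\Phi)(hx',y)-(w_1\Phi)(0,y)\big)dx'dy\Big].
\end{multline}
This proves (b).

For (c), write $\M_{\psi^h}w=\M_\psi w+(S_{\psi^h}-S_\psi)w-w\cdot\nabla\tilde q$. By (a), $u_{\psi^h}\to u_\psi$ in $\W$. So for each $t$ the unitary operators $U_{\psi^h}(t)$ converge to $U_\psi(t)$ in $L(L^2,Y_{1/3})$. The first two terms therefore contribute $\T_\psi(z)+o(1)$ to \eqref{Tz}.

To treat the third term, let $\phi$ be a test function in the definition of the norm of $Y_{1/3}$. We apply \eqref{pair} with
\[
\Phi=\int_0^\infty e^{-zt}\phi\circ X^h_t\,dt,
\]
where $X^h$ is the flow of $u_{\psi^h}$.

Let $x\in[h,2h]$ and $y\in\supp\chi$. Then $X^h_t(0,y)=(0,ye^{-t})$. As long as $xe^t\le r_0/2$,
\[
X_t^h(x,y)=\big(e^t(x+O(h^2)),\ e^{-t}(y+O(h^2))\big).
\]
Indeed, this orbit spends a bounded time in the new layer. It also avoids $\supp(\psi-\psi_0)$, because the product of its coordinates is $O(h)$. Substituting $t=\tau-\log x$ gives
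\[
\frac{\Phi(x,y)-\Phi(0,y)}{x^z}=\int_{\log x}^\infty e^{-z\tau}\Big[\phi\big(X^h_{\tau-\log x}(x,y)\big)-\phi(0,xye^{-\tau})\Big]d\tau .
\]
The bracket is bounded by $C\min(1,e^{\tau/3})$. For fixed $\tau$, it tends to $\phi(\Gamma(\tau))-\phi(0)$, uniformly in $x$, $y$ and $\phi$. For $e^\tau\le r_0/2$ this follows from the formula for $X^h_t$, and for larger $\tau$ from continuous dependence. By dominated convergence,
\[
\Phi(x,y)-\Phi(0,y)=x^z\big(\langle\ell_z,\phi\rangle+o(1)\big),
\]
uniformly in $x$, $y$, $\phi$ and locally uniformly in $z$.

Also $|w_1(x,y)-w_1(0,y)|\le Ch^{1/2}\|w\|_Z$, and $\lambda<1/2$. So for $\|w\|_Z\le1$, the right side of \eqref{pair} equals
\[
Ah^{z-\lambda}\big(c(z)\,\Xi(w)\langle\ell_z,\phi\rangle+o(1)\big)+o(1).
\]
Take the supremum over $\phi$ in the error terms, and apply $\K:Y_{1/3}\to Z$. This proves (c).
\end{proof}

From now on, a subscript $n$ or $*$ stands for $\psi_n$ or $\psi_*$.

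\begin{prp}\label{eigen}
There are a nonzero $\psi_*\in H^4\cap H^2_0$ and a number $z_\infty\in[\beta,2\beta)$ with these properties.
\begin{itemize}
\item[(a)] $q_*,B_*\in L^{\bar p}$, and $u_*$ satisfies the hypothesis of Lemma \ref{growth}.
\item[(b)] $\M_*\in L(Z,Y_s)$ for all $s\in(z_\infty,1/3]$. Thus \eqref{Tz} defines compact operators $\T_*(z)$, holomorphic for $\re z>z_\infty$.
\item[(c)] $I-\T_*(z)$ has a nontrivial kernel for infinitely many $z$ with $\re z>z_\infty$.
\end{itemize}
\end{prp}

\begin{proof}
Call a closed disc $D$ \emph{critical} for a holomorphic family $\T$ if $I-\T$ is invertible on $\partial D$ but not on all of $D$. This property is stable. To see this, let $\|(I-\T)^{-1}\|\le K$ on $\partial D$ and $\|\tilde\T-\T\|\le1/(3K)$ on $D$. Then $\|(I-\tilde\T)^{-1}\|\le3K/2$ on $\partial D$. If $I-\tilde\T$ were invertible on all of $D$, the maximum principle would extend this bound to $D$. Then $I-\T$ would be invertible on $D$, a contradiction.

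\emph{Step 1: induction.} Suppose that $\psi_{n-1}$ is admissible, that $I-\T_{n-1}(z_0)$ is invertible, and that $m_{n-1}(z_0)\ne0$. For $n=1$ this is Lemma \ref{nondeg}. Suppose also that discs $D_j\subset\{\beta<\re z<z_0\}$ and numbers $\varepsilon_j>0$ have been chosen for $1\le j<n$.

The function $m_{n-1}$ is meromorphic on $\Sigma$ and not identically zero. So there is a real $z_n\in(\beta,z_0)$, strictly to the left of these discs, such that $I-\T_{n-1}(z_n)$ is invertible and $m_{n-1}(z_n)\ne0$. Apply Lemma \ref{layer} to $\psi_{n-1}$ with
\[
\lambda=z_n,\qquad A=A_n:=\frac1{c(z_n)m_{n-1}(z_n)}\in\R .
\]
Put $z=z_n+\zeta/\log(1/h)$, so that $h^{z-z_n}=e^{-\zeta}$. Uniformly for $|\zeta|\le1$,
\[
I-\T_{\psi^h}(z)\to\big(I-\T_{n-1}(z_n)\big)\big(I-e^{-\zeta}P_n\big),
\]
where
\[
P_n=A_nc(z_n)\,\Xi(\cdot)\,\big(I-\T_{n-1}(z_n)\big)^{-1}\K\ell_{z_n}.
\]
By the choice of $A_n$, the operator $P_n$ is a projection of rank one. So in $|\zeta|\le1$ the limit fails to be invertible exactly at $\zeta=0$. Hence, for small $h$, the disc
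\[
D_n=\{|z-z_n|\le1/\log(1/h)\}
\]
is critical for $\T_{\psi^h}$. On the other hand, $\T_{\psi^h}\to\T_{n-1}$ locally uniformly in $z_n<\re z<1/3$.

We can therefore take $h=h_n<1$ so small that $\psi_n=\psi^h$ has the following properties.
\begin{itemize}
\item $D_n$ is critical for $\T_n$. It lies in $\{\beta<\re z<z_0\}$, to the left of the earlier discs.
\item $I-\T_n(z_0)$ is invertible and $m_n(z_0)\ne0$.
\item $\|\T_n-\T_{n-1}\|\le2^{-n}\varepsilon_j$ on $D_j$ for $1\le j<n$.
\item $\|q_n-q_{n-1}\|_{L^{\bar p}}+\|B_n-B_{n-1}\|_{L^{\bar p}}\le2^{-n}\varepsilon_0$, where $\varepsilon_0$ is a small fixed number.
\item $|A_n|h_n^{1/n}\le2^{-n}$.
\end{itemize}
Choose $\varepsilon_n$ so that $D_n$ is critical for every holomorphic family within $\varepsilon_n$ of $\T_n$ on $D_n$.

\emph{Step 2: the limit.} We have $z_n\downarrow z_\infty\ge\beta$ and $\psi_n\to\psi_*$ in $H^4$. Moreover $q_n\to q_*$ and $B_n\to B_*$ in $L^{\bar p}$. If $\varepsilon_0$ is small, $u_*$ has no zero in $[0,r_0]\times\supp\chi$. Outside this rectangle it equals $u_{\psi_0}$. This gives (a).

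If $s>z_\infty$, then $s-z_n\ge1/n$ for large $n$. By Lemma \ref{layer}(b) and the continuity of $S_\psi$, it follows that $\M_n\to\M_*$ in $L(Z,Y_s)$. Together with Lemma \ref{growth}, this gives (b).

Finally, apply Lemma \ref{growth} with $u=u_*$, $v=u_n$ and $z_\infty<s<s'<\re z$. It shows that $\T_n(z)\to\T_*(z)$. So $\|\T_*-\T_j\|\le\varepsilon_j$ on $D_j$, and each of the disjoint discs $D_j$ is critical for $\T_*$. The Fredholm alternative gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $F$ be the force associated with $\psi_*$. In case (i), $\curl F\in L^{\bar p}$ by Proposition \ref{eigen}(a). Fix $\omega\in\Omega_0$ and $\epsilon$, with $\epsilon=0$ in case (i). Given $n\in\mathbb N$, we prove that $\dim\A^\epsilon(\omega)\ge n$.

\emph{Step 1: the linear problem.} Choose $z_\infty<s<s'<\kappa<1/3$ so that at least $n$ of the points in Proposition \ref{eigen}(c) satisfy $\re z>\kappa$. On $Y=Y_{s'}$, the group $U_*(t)$ is strongly continuous. By Lemma \ref{growth}, its growth bound is at most $s'$. Let $L_0$ be its generator, and let $L=L_0+\M_*\K$.

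If $w=\T_*(z)w\ne0$ and $\re z>\kappa$, then $p=(z-L_0)^{-1}\M_*w$ satisfies $\K p=w$ and $Lp=zp$. So $L$ has at least $n$ eigenvalues in $\re z>\kappa$.

The operator $\M_*\K$ is compact on $Y$, and a compact perturbation of a generator does not change the essential growth bound. To the right of any number exceeding that bound, the spectrum consists of finitely many eigenvalues of finite multiplicity, and the semigroup splits accordingly \cite[Sections IV.2 and V.3]{EN}. After slightly decreasing $\kappa$, we thus obtain a real projection $\Pi$ commuting with $e^{tL}$. Its range $E$ satisfies $n\le\dim E<\infty$, and for some $c>0$,
\begin{equation}\label{dich}
\|e^{tL}(I-\Pi)\|\le Ce^{(\kappa-c)t},\qquad\|e^{-tL}\Pi\|\le Ce^{-(\kappa+c)t},\qquad t\ge0 .
\end{equation}

\emph{Step 2: a change of time.} For $t\le0$, put
\[
\rho(t)=\mu\gamma\,a(t)\int_{-\infty}^t\frac{dr}{a(r)},\qquad\sigma=\frac a\rho,\qquad\tau=\int_0^t\rho(r)\,dr .
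\]
In case (i), $\rho=\mu$. In both cases $\log\rho(t)=o(|t|)$ and $(\log\sigma)'=-\mu\gamma/\rho$. Since $\log\sigma(t)=\gamma|t|+o(|t|)$, it follows that $\int_t^0\rho^{-1}=(1+o(1))|t|/\mu$. The Cauchy--Schwarz inequality then gives $|\tau|\ge(\mu+o(1))|t|$. As $\gamma/\mu=\beta/2$,
\begin{equation}\label{sigma}
\sigma\le Ce^{\beta|\tau|},\qquad|t|\le C(1+|\tau|).
\end{equation}
Write $q=q_*/\sigma+p$ and $w=\K p$, so that $u=\rho(u_*+\sigma w)$. By \eqref{gexp}, equation \eqref{q} becomes
\begin{equation}\label{pert}
\partial_\tau p+(u_*+\sigma w)\cdot\nabla p=G:=\M_*w+\sigma N(w).
\end{equation}

\emph{Step 3: estimates on a long interval.} Since $L^2$ is dense in $Y$, there are linear maps $J:E\to L^2$ with $\Pi J=I$ and with $\|(I-\Pi)J\|_{L(E,Y)}$ as small as we wish. For $T>0$ and $\xi\in E$, let $p$ solve \eqref{pert} with $p(-T)=J\xi$. It exists by Theorem \ref{T1}, and it depends continuously on $\xi$ in $C([-T,0];L^2)$. Put
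\[
\N=\N(\xi)=\sup_{-T\le\tau\le0}e^{-\kappa\tau}\|p(\tau)\|_Y .
\]
Then $\|\xi\|_Y\le\|\Pi\|e^{-\kappa T}\N$.

Suppose that $\N\le\delta\le1$. In the rest of this step, constants do not depend on $T$, $\xi$ or $\delta$. The symbol $o(1)$ refers to $\delta\to0$ with $J$ fixed, uniformly in $T$ and $\xi$.

Let $t_0$ correspond to $\tau=-T$. Since $\kappa>\beta$, \eqref{sigma} gives
\begin{equation}\label{init}
|u(t_0)|_\W\le C_J\,\rho(t_0).
\end{equation}
By \eqref{abs}, for every $\eta>0$ we have $|u(t)|_\W\le C_{J,\eta}e^{\eta|t|}$ on $[t_0,0]$. Using \eqref{sigma}, we obtain for every $\eta>0$
\[
|\sigma w|_\W\le C_{J,\eta}e^{\eta|\tau|},\qquad|\sigma w|_\V\le C\delta e^{-(\kappa-\beta)|\tau|}.
\]
The inequality $\|v\|_{C^1}\le C|v|_\V^{1/4}|v|_\W^{3/4}$ now shows that
\begin{equation}\label{small}
\sup_\tau\|\sigma w\|_{C^1}\le C_J\delta^{1/4}.
\end{equation}
Also $|\sigma N(w)|\le C\delta\N e^{\kappa\tau}$, and hence $\|G\|_{Y_s}\le C\N e^{\kappa\tau}$.

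Define
\[
p_1(\tau)=U_*(\tau+T)J\xi+\int_{-T}^\tau U_*(\tau-r)G(r)\,dr .
\]
By Lemma \ref{transport}, $p$ is given by the same formula with $U^{u_*+\sigma w}$ in place of $U_*$. Lemma \ref{growth}, \eqref{small} and $s'<\kappa$ therefore give
\begin{equation}\label{p1}
\|p(\tau)-p_1(\tau)\|_Y\le o(1)\N e^{\kappa\tau}.
\end{equation}
Moreover, $p_1$ is the mild solution of $p_1'=Lp_1+G_1$, where
\[
G_1=\M_*\K(p-p_1)+\sigma N(w),\qquad\|G_1(\tau)\|_Y\le o(1)\N e^{\kappa\tau}.
\]
Integrate the equation for $\Pi p_1$ backward from $0$, and the equation for $(I-\Pi)p_1$ forward from $-T$. By \eqref{dich} and \eqref{p1},
\[
\N\le C_0\|\Pi p(0)\|_Y+\big(C_0\|(I-\Pi)J\|+o(1)\big)\N,
\]
with $C_0$ independent of $J$. We now fix $J$, and then $\delta$, so that for every $T$,
\begin{equation}\label{key}
\N(\xi)\le\delta\quad\Longrightarrow\quad\N(\xi)\le2C_0\|\Pi p(0)\|_Y .
\end{equation}

\emph{Step 4: degree.} Fix $T$. The set $\mathcal D=\{\xi\in E:\N(\xi)<\delta\}$ is a bounded open neighbourhood of $0$. By \eqref{key}, the continuous map $\Theta(\xi)=\Pi p(0)$ vanishes in $\overline{\mathcal D}$ only at $0$, and $\|\Theta\|_Y\ge\delta/(2C_0)$ on $\partial\mathcal D$.

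As $\xi\to0$, the estimates for $p-p_1$ and $G_1$ give $\Theta(\xi)=e^{TL}\xi+o(\N(\xi))$. By \eqref{key}, the error is $o(\|\xi\|_Y)$. So $D\Theta(0)=e^{TL}|_E$ is invertible, and $\deg(\Theta,\mathcal D,0)=\pm1$.

Note that $\Theta(\xi)=\Upsilon(u(0))$, where $u(0)$ is the solution at time $0$ and
\[
\Upsilon:\W\to E,\qquad\Upsilon(f)=\Pi\K^{-1}\big(f-\rho(0)u_*\big).
\]
Suppose that $\dim\A^\epsilon(\omega)<\dim E$. Every continuous map from a compact metric space of dimension less than $d$ into $\R^d$ can be uniformly approximated by continuous maps that omit $0$ \cite[Theorem VI.1]{HW}. By this and Tietze's theorem, there is a continuous $\Upsilon':\W\to E$ which has no zero on $\A^\epsilon(\omega)$ and satisfies
\[
\sup_{\W}\|\Upsilon'-\Upsilon\|_Y<\delta/(2C_0).
\]
By homotopy invariance of the degree, for every $T$ there is $\xi\in\mathcal D$ whose solution $u_T$ satisfies $\Upsilon'(u_T(0))=0$. By \eqref{init} and Lemma \ref{compact}, $u_T(0)$ converges to a point of $\A^\epsilon(\omega)$ along a sequence $T\to\infty$. This point is a zero of $\Upsilon'$, a contradiction.

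Hence $\dim\A^\epsilon(\omega)\ge\dim E\ge n$ for every $n$. The norms of $\V$ and $\W$ induce the same topology on this compact set, and Hausdorff dimension dominates topological dimension \cite[Chapter VII]{HW}. This gives the last assertion of the theorem.
\end{proof}

\end{document}
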